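\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\Qop}{\tilde{Q}^{\rm op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[The covering theorem for radical squared zero]{A short proof of the derived covering theorem\\ for algebras with radical squared zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

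\keywords{Representations of a quiver; derived categories; Koszul functor; Galois covering.}
\subjclass[2020]{16E35, 16G20, 18G80}

\begin{abstract}
Let $\La$ be a connected elementary locally bounded category with radical squared zero. Bautista and Liu proved that the bounded derived category of finitely supported $\La$-modules has a Galois covering by the bounded derived category of almost finitely co-presented representations of a gradable quiver, and they classified its objects. We give a short, self-contained proof of this theorem and of its finite dimensional version. The main step is to write a complex as the cone of a morphism between two semisimple complexes and to lift that morphism.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$. The bounded derived category of a hereditary $k$-algebra is well understood, because every complex is the sum of its shifted cohomology modules; see \cite{Ha}. Bautista and Liu showed in \cite{BL} that algebras with radical squared zero, whatever their global dimension, can be reduced to the hereditary situation. Let $\La=kQ/(kQ^+)^2$, where $Q$ is a connected locally finite quiver, and let $\tQ$ be a minimal gradable covering of $Q$. Their main theorem says that the derived Koszul push-down
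$$\F: D^b({\rm Rep}^-(\Qop))\longrightarrow D^b({\rm Mod}^b\La)$$
is a Galois covering, and it classifies the objects of $D^b({\rm Mod}^b\La)$ by representations of $\Qop$. The same holds for finite dimensional modules; see \cite[(4.10), (4.11)]{BL}. This result underlies their description of the Auslander-Reiten components.

The original proof replaces a complex by a minimal projective resolution, splits the resolution along its support-quiver, and determines which representations give complexes with bounded cohomology. This settles the gradable case. The general case then needs the covering theory for derived categories of \cite{BL1} and the splitting of idempotents. For finite quivers and finite dimensional modules, Yang \cite{Ya} found a more structural proof, which rests on Keller's Koszul duality for dg algebras \cite{Ke} and on a theorem of Kalck and Yang \cite{KY} about perfect derived categories of graded hereditary algebras. Bekkert and Drozd \cite{BD} had described the indecomposable objects by means of boxes. For Koszul algebras, the gradable case is generalized in \cite{BHL}, and Bouhada \cite{Bo} realizes the bounded derived category of any finite dimensional Koszul algebra as the triangulated hull of a dg orbit category.

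Our purpose is to prove the theorem in its full generality with none of this machinery. We work directly with the functor $\F$, which sends injective representations to shifts of semisimple modules. Morphisms into objects of either kind are simply linear maps, so the five lemma shows that $\F$ is a precovering; see Proposition \ref{precov}. Denseness comes from the sequence $0\to \rad Z\to Z\to Z/\rad Z\to 0$, which presents a bounded complex $Z$ as the cone of one morphism between semisimple complexes. If we lift its source and target to injective complexes lying in a fixed range of degrees, then the morphism lifts as well, and so does $Z$; see Proposition \ref{dense}. In particular, we never have to analyze a resolution of $Z$. The remaining assertions follow by comparing degrees; see Theorem \ref{main}. The argument treats finite and infinite dimensional modules at once, and the gradable case is a corollary. Besides textbook homological algebra, it uses only the fact that the category of all representations of a quiver is hereditary.

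Several ingredients are known, although we prove all that we use. The functor, its stabilizer and the resolution in Lemma \ref{res} are those of \cite{BL}, and the functor goes back to \cite{BGS}. For Lemma \ref{her}, compare \cite[Section 1]{BLP}. Testing a functor on generators and then lifting cones is the method of Beilinson's lemma \cite{Be}. The radical filtration of a complex is the usual way to bound the dimension of a derived category by the Loewy length; see \cite{Ro}. The argument for Lemma \ref{red}(2) is adapted from \cite[(4.2)]{Ya}. Our contribution is the direct route through Propositions \ref{precov} and \ref{dense}.

\section{Preliminaries}

This section sets up the notions that appear in the theorem, with the conventions of \cite{BL}. Tensor products are taken over $k$.

\subsection{\sc Quivers}
Let $Q$ be a connected quiver which is locally finite, so that only finitely many arrows start or end at each vertex. Paths are composed from right to left, and $\varepsilon_a$ is the trivial path at $a$. The {\it degree} of a walk is the number of its forward steps minus the number of its backward steps. The degrees of the closed walks at a vertex form a subgroup $r\Z$ of $\Z$, with $r\ge 0$ independent of the vertex. One calls $r$ the {\it grading period} of $Q$, and calls $Q$ {\it gradable} if $r=0$. Put $\Z_r=\{0,\dots,r-1\}$ if $r>0$, and $\Z_0=\Z$. In both cases, $\Z_r$ is a set of representatives for $\Z/r\Z$.

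The quiver $Q^{\Z}$ has vertices $(a,n)\in Q_0\times\Z$ and an arrow $(\beta,n):(a,n)\to(b,n+1)$ for each arrow $\beta:a\to b$ of $Q$ and each $n\in \Z$. Fix a connected component $\tQ$ of $Q^{\Z}$. The projection $\pi:\tQ\to Q$ is a {\it minimal gradable covering} of $Q$. The {\it level} of $x=(a,n)$ is $|x|=n$. A walk of degree $d$ from $a$ to $b$ has a unique lift starting at $(a,n)$, and this lift ends at $(b,n+d)$. It follows that raising levels by $r$ is an automorphism $\rho$ of $\tQ$ with $\pi\rho=\pi$, and that the following statements hold.

\begin{enumerate}
\item[(Q1)] The arrows starting at $x\in\tQ_0$ correspond bijectively under $\pi$ to the arrows starting at $\pi x$.
\item[(Q2)] For $a\in Q_0$, the levels of the vertices in $\pi^{-1}(a)$ form a coset of $r\Z$, and the group $\langle\rho\rangle$ acts simply transitively on $\pi^{-1}(a)$.
\end{enumerate}

\subsection{\sc Linear categories}
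Let a group $G$ act on an additive $k$-category $\cC$. The action is {\it free} if $gX\not\cong X$ whenever $X$ is indecomposable and $g\ne 1$. It is {\it locally bounded} if, for all objects $X,Y$, only finitely many of the spaces $\Hom(X,gY)$ are non-zero. A {\it $G$-stabilizer} of a $k$-linear functor $E:\cC\to\cC'$ is a family of natural isomorphisms $\zeta_g:E\circ g\to E$ such that $\zeta_{h,X}\,\zeta_{g,hX}=\zeta_{gh,X}$. It gives maps
$$\Phi_{X,Y}:\ \bigoplus_{g\in G}\Hom(X,gY)\longrightarrow\Hom(EX,EY),\qquad (u_g)\mapsto\sum_g\zeta_{g,Y}\,E(u_g),$$
which are natural in $X$ and $Y$. For $u:X\to gY$ and $v:Y\to hW$, the naturality of $\zeta_g$ yields
\begin{equation}\label{comp}
\zeta_{h,W}E(v)\circ\zeta_{g,Y}E(u)=\zeta_{gh,W}\,E(gv\circ u).
\end{equation}
One calls $E$ a {\it $G$-precovering} if every $\Phi_{X,Y}$ is bijective. For a free and locally bounded action, a $G$-precovering is a {\it Galois $G$-covering} if

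\begin{enumerate}
\item[(G1)] $E$ is dense;
\item[(G2)] $E$ sends indecomposable objects to indecomposable objects;
\item[(G3)] if $X,Y$ are indecomposable and $EX\cong EY$, then $Y\cong gX$ for some $g\in G$.
\end{enumerate}
In \cite[(1.3)]{BL}, the conclusion of (G3) is written $Y=g\cdot X$, which is to be read up to isomorphism.

\subsection{\sc Categories of complexes}
Let $\cB$ be an abelian category. We identify $D^b(\cB)$ with the full subcategory of $D^-(\cB)$ formed by the complexes with bounded cohomology. Between complexes, $\Hom$ denotes morphisms in the derived category. We shall use the following standard fact; see \cite[Section 10.4]{We}.

\begin{enumerate}
\item[(D)] If $X$ is a bounded-above complex of projective objects, or if $Y$ is a bounded complex of injective objects, then $\Hom(X,Y)$ is the space of homotopy classes of chain maps from $X$ to $Y$.
\end{enumerate}

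\subsection{\sc Modules}
Let $\La=kQ/(kQ^+)^2$ be the path category of $Q$ modulo the paths of length at least two. A $\La$-module is a $k$-linear functor from $\La$ to vector spaces. We write ${\rm Mod}^b\La$ for the category of modules that vanish at all but finitely many vertices, and ${\rm mod}^b\La$ for the category of finite dimensional modules. The radical $\rad N$ of a module $N$ is the sum of the images of the arrows. It is functorial in $N$, and all arrows act as zero on $\rad N$ and on $N/\rad N$.

For $a\in Q_0$, let $S_a$ be the simple module at $a$. The module $P_a=\La(a,-)$ has a basis consisting of a generator $e_a$ and the arrows starting at $a$. For any vector space $V$ we have $\Hom(P_a\otimes V,N)=\Hom_k(V,N(a))$, so $P_a\otimes V$ is projective. An arrow $\beta:b\to a$ gives a morphism $P_\beta:P_a\to P_b$, which sends $e_a$ to $\beta$ and kills $\rad P_a$.

\subsection{\sc Representations of quivers}
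A representation $M$ of $\Qop$ consists of vector spaces $M(x)$ for $x\in\tQ_0$ and linear maps $M(\alpha^{\rm o}):M(z)\to M(y)$ for the arrows $\alpha:y\to z$ of $\tQ$. The category of all representations is hereditary; see \cite{GR}. Thus a quotient of an injective representation is injective.

For $x\in\tQ_0$, let $I_x(z)$ have as a basis the paths in $\tQ$ from $x$ to $z$. These are finite in number, as they all have length $|z|-|x|$. Let $I_x(\alpha^{\rm o})$ send a path $\alpha p$ to $p$ and kill the other paths. For any vector space $V$, evaluation at $x$ is an isomorphism
\begin{equation}\label{inj}
\Hom(M,I_x\otimes V)\cong\Hom_k(M(x),V).
\end{equation}
Its inverse takes $\varphi$ to the morphism $m\mapsto\sum_p p\otimes\varphi(M(p^{\rm o})m)$, where $m\in M(z)$ and $p$ runs over the paths from $x$ to $z$. Hence $I_x\otimes V$ is injective. Write $\soc M$ for the subrepresentation of elements killed by all arrows. For a path $p$ from $x$ to $z$, the map given by $p^{\rm o}$ sends an element $\sum_{q}q\otimes v_q$ of $I_x(z)\otimes V$ to $\varepsilon_x\otimes v_p$. Therefore $\soc(I_x\otimes V)$ is the space $V$ placed at $x$, and it is essential in $I_x\otimes V$.

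We treat two cases together. In the first, $V$ ranges over all vector spaces and $\cA={\rm Mod}^b\La$. In the second, $V$ ranges over the finite dimensional ones and $\cA={\rm mod}^b\La$. In either case, let $\cI$ be the category of representations isomorphic to finite direct sums of the $I_x\otimes V$, and let $\cH$ be the category of representations $M$ for which there is an exact sequence
$$0\to M\to I^0\to I^1\to 0\qquad\text{with } I^0,I^1\in\cI.$$
In the first case $\cH$ is the category ${\rm Rep}^-(\Qop)$ of {\it almost finitely co-presented} representations, and in the second it is the category ${\rm rep}^-(\Qop)$ of {\it finitely co-presented} ones.

\begin{Lemma}\label{her}
The category $\cH$ is closed under kernels and cokernels, and hence abelian. Every object of $D^b(\cH)$ is isomorphic to a finite direct sum of objects $M[t]$ with $M\in\cH$ and $t\in\Z$. For $M,N\in\cH$, one has $\Hom(M,N[t])=0$ unless $t\in\{0,1\}$.
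\end{Lemma}

\begin{proof}
A direct summand $J$ of $\bigoplus_x I_x\otimes V_x\in\cI$ is an injective envelope of its socle, which consists of subspaces $U_x\subseteq V_x$. Hence $J\cong\bigoplus_x I_x\otimes U_x$ lies in $\cI$.

Now let $J$ be a bounded complex over $\cI$. The image $B^n$ of $d^{n-1}$ is injective, so $J^n=B^n\oplus C^n$ with $B^n,C^n\in\cI$. Thus $J$ is the direct sum of the two-term complexes $C^n\twoheadrightarrow B^{n+1}$. In particular, every $H^n(J)$ lies in $\cH$. A morphism in $\cH$ extends to the two-term co-resolutions, and its kernel and cokernel are cohomology objects of the cone of this extension. This proves the first assertion.

By (D), the functor $K^b(\cI)\to D^b(\cH)$ is fully faithful. Its essential image is a triangulated subcategory containing $\cH$, so it is all of $D^b(\cH)$. The decomposition of $J$ above now gives the second assertion. The third follows from (D) on replacing $N$ by its co-resolution.
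\end{proof}

The automorphism $\rho$ acts on representations by $\rho M=M\circ\rho^{-1}$. Translating paths identifies $\rho I_x$ with $I_{\rho x}$, so $\rho$ acts on $\cH$. The {\it shifted translation group} $\G$ is generated by the automorphism $\vartheta=\rho\circ[-r]$ of the category of bounded complexes over $\cH$, and it acts on $D^b(\cH)$. Like $\langle\rho\rangle$, it is trivial if $r=0$ and infinite cyclic otherwise. Since $\vartheta^p$ raises the degrees of the non-zero cohomology objects by $pr$, the action is free. By Lemma \ref{her}, it is locally bounded.

\section{The Koszul push-down}

We keep the notation of Section 1. Here we write down the functor of \cite{BL} by a single formula and check its basic properties.

For a bounded complex $X$ over $\cH$, set
$$\F(X)^n=\bigoplus_{x\in\tQ_0}P_{\pi x}\otimes X^{n+|x|}(x).$$
On the summand $P_{\pi x}\otimes X^i(x)$, define the differential by
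\begin{equation}\label{diff}
d=1\otimes d_X^i(x)+(-1)^i\,\partial,\qquad\text{where}\quad \partial=\sum_{\alpha:\,y\to x}P_{\pi\alpha}\otimes X^i(\alpha^{\rm o}).
\end{equation}
The map $\partial$ kills the radical and has its image in the radical, and it commutes with $1\otimes d_X$. Hence $d^2=0$. For a chain map $f$, let $\F(f)$ act on the same summand as $1\otimes f^i(x)$. This is the complex Koszul push-down $\mathcal{F}_\pi$ of \cite{BL}; see the formulas preceding (3.6) and in the proof of (4.5) there.

An object of $\cI$, and hence an object of $\cH$, is non-zero at only finitely many vertices of each level and vanishes at all sufficiently low levels. In the second of our two cases, it is also finite dimensional at each vertex. So each $\F(X)^n$ is a finite sum, and $\F(X)$ is a bounded-above complex of projective objects of $\cA$.

\begin{Lemma}\label{res}
Let $a\in Q_0$ and $n\in\Z$. For $x\in\pi^{-1}(a)$, put $J_x=(I_x\otimes V)[n-|x|]$. Then $\F(J_x)^{-n}=P_a\otimes V$, and the projection $P_a\to S_a$ induces a quasi-isomorphism
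$$q_x:\F(J_x)\longrightarrow(S_a\otimes V)[n].$$
\end{Lemma}

\begin{proof}
Since $\F(J_x)=\F(I_x)[n-|x|]\otimes V$, we may assume that $J_x=I_x$ and $n=|x|$. The only vertex of level at most $|x|$ at which $I_x$ is non-zero is $x$. So the last non-zero term of $\F(I_x)$ is $P_a$, in degree $-n$.

By (Q1), the underlying vector space of $\F(I_x)$ has a basis formed by the elements $e_{\pi z}\otimes p$ and $\pi\alpha\otimes p$, where $p$ is a path in $\tQ$ from $x$ to some vertex $z$, and $\alpha$ is an arrow starting at $z$. For $\alpha:z\to z'$, we have
$$d(e_{\pi z'}\otimes\alpha p)=\pi\alpha\otimes p.$$
Thus $d$ maps the basis elements of the first kind, except $e_a\otimes\varepsilon_x$, bijectively onto those of the second kind, and it kills all the others. The cohomology is therefore one-dimensional, spanned by the class of $e_a\otimes\varepsilon_x$.
\end{proof}

\begin{Lemma}\label{functor}
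The construction above induces a triangle functor $\F:D^b(\cH)\to D^b(\cA)$. It has a $\G$-stabilizer $\zeta$ such that each $\zeta_{g,X}$ is given, in every degree, by a relabelling of summands and a sign.
\end{Lemma}

\begin{proof}
Formula \eqref{diff} shows that $\F$ commutes with shifts and mapping cones. If $h$ is a homotopy, then $1\otimes h$ anticommutes with $(-1)^i\partial$, so $\F$ preserves homotopies. On the subcomplex $\rad\F(X)$ and on the quotient $\F(X)/\rad\F(X)$, the differential is just $1\otimes d_X$. If $X$ is acyclic, then both are acyclic, and hence so is $\F(X)$. We obtain a triangle functor $D^b(\cH)\to D^-(\cA)$. It sends $\cI$ into $D^b(\cA)$ by Lemma \ref{res}. As $\cI$ generates $D^b(\cH)$, it takes all its values in $D^b(\cA)$.

Let $g=\vartheta^p$. The summand of $\F(gX)^n$ indexed by $\rho^px$ equals the summand of $\F(X)^n$ indexed by $x$. Under this identification, both terms of \eqref{diff} are multiplied by $(-1)^{pr}$. Hence multiplication by $(-1)^{prn}$ in degree $n$ is a natural isomorphism of complexes $\zeta_{g,X}:\F(gX)\to\F(X)$, and it passes to the derived categories. The sign is multiplicative in $g$, so $\zeta$ is a stabilizer.
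\end{proof}

The functor $\F$ of this lemma is the {\it derived Koszul push-down}, written $\F_\pi$ in \cite{BL}.

\section{The Galois covering}

We now prove the theorem of Bautista and Liu. We first compute the morphisms between objects in the image of $\F$, then show that every object is in the image, and finally decide when two images are isomorphic.

\begin{Prop}\label{precov}
The functor $\F:D^b(\cH)\to D^b(\cA)$ is a $\G$-precovering.
\end{Prop}

\begin{proof}
We must show that $\Phi_{X,Y}$ is bijective. By Lemma \ref{her}, we may assume that $X$ has zero differential and that $Y=N[t]$ with $N\in\cH$. A co-resolution of $N$ gives an exact triangle, and hence a sequence
$$I^0[t-1]\to I^1[t-1]\to N[t]\to I^0[t]\to I^1[t].$$
Both $\bigoplus_g\Hom(X,g(-))$ and $\Hom(\F X,\F(-))$ turn it into an exact sequence. By the five lemma, it is enough to treat a shift $Y$ of some $I_y\otimes V$. In the notation of Lemma \ref{res}, we then have $Y=J_y$, with $a=\pi y$ and a suitable $n$.

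We have $\vartheta^pJ_y=J_{\rho^py}$. By (Q2), the family $(gY)_{g\in\G}$ is thus the family $(J_x)_{x\in\pi^{-1}(a)}$. Since $X$ has zero differential, (D) and \eqref{inj} give
\begin{equation}\label{up}
\bigoplus_{g\in\G}\Hom(X,gY)\ \cong\bigoplus_{x\in\pi^{-1}(a)}\Hom_k\bigl(X^{|x|-n}(x),V\bigr).
\end{equation}
For the same reason, the differential of $\F X$ has its image in the radical, which is killed by every morphism to $S_a\otimes V$. So composition with $q_y$, together with (D), gives
\begin{equation}\label{down}
\Hom(\F X,\F Y)\cong\Hom\bigl(\F(X)^{-n},S_a\otimes V\bigr)\cong\bigoplus_{x\in\pi^{-1}(a)}\Hom_k\bigl(X^{|x|-n}(x),V\bigr),
\end{equation}
where only finitely many summands are non-zero.

It remains to identify $\Phi_{X,Y}$. Let $u:X\to gY=J_x$ correspond under \eqref{up} to $\varphi:X^{|x|-n}(x)\to V$. By Lemma \ref{functor}, we have $q_y\,\zeta_{g,Y}=\pm q_x$, with a sign independent of $u$. The map $\F(u)^{-n}:\F(X)^{-n}\to P_a\otimes V$ is $1\otimes\varphi$ on the summand indexed by $x$ and zero on the other summands. Hence $\zeta_{g,Y}\F(u)$ corresponds under \eqref{down} to $\pm\varphi$. Thus $\Phi_{X,Y}$ is a diagonal map with entries $\pm1$.
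\end{proof}

Call a bounded complex over $\cH$ {\it reduced} if it has the form $\bigoplus_{s\in\Z_r}M_s[s]$ with $M_s\in\cH$. If $r>0$ and $X$ is reduced, then
\begin{equation}\label{window}
\vartheta^pX\ \text{ is concentrated in the degrees $i$ with }\ (p-1)r<i\le pr.
\end{equation}
These ranges are disjoint for different values of $p$. This is what allows us to lift morphisms in the next proof.

\begin{Prop}\label{dense}
The functor $\F:D^b(\cH)\to D^b(\cA)$ is dense.
\end{Prop}

\begin{proof}
Let $Z$ be a bounded complex over $\cA$. With $T=(Z/\rad Z)[-1]$ and $T'=\rad Z$, there is an exact triangle
$$T\xrightarrow{\ w\ }T'\longrightarrow Z\longrightarrow T[1].$$
All arrows act as zero on $T$ and $T'$. Each of them is thus a finite family of bounded complexes of vector spaces, and so is isomorphic in $D^b(\cA)$ to a finite direct sum of objects $(S_a\otimes V)[n]$. For every such summand, (Q2) provides a vertex $x\in\pi^{-1}(a)$ with $n-|x|\in\Z_r$. By Lemma \ref{res}, we may therefore replace $T$ and $T'$ by $\F J$ and $\F J'$, where $J$ and $J'$ are reduced complexes over $\cI$.

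Let $1\ne g\in\G$. By \eqref{window}, the complexes $J$ and $gJ'$ lie in disjoint sets of degrees, so $\Hom(J,gJ')=0$ by (D). Proposition \ref{precov} now shows that $w=\F(u)$ for some $u:J\to J'$. Hence $Z$ is isomorphic to the image under $\F$ of the cone of $u$.
\end{proof}

\begin{Lemma}\label{red}
Let $X,Y$ be objects of $D^b(\cH)$.
\begin{enumerate}[$(1)$]
\item There is a reduced complex $X'$ with $\F X'\cong\F X$. If $X$ is indecomposable, one can take $X'=M[s]\cong gX$, with $M\in\cH$ indecomposable, $s\in\Z_r$ and $g\in\G$.
\item If $X$ and $Y$ are reduced and $\F X\cong\F Y$, then $X\cong Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{her}, $X$ is isomorphic to a finite sum of objects $N[t]$. If $X$ is indecomposable, there is just one summand and $N$ is indecomposable. Replace each $N[t]$ by $\vartheta^p(N[t])=(\rho^pN)[t-pr]$, where $t-pr\in\Z_r$. Since $\F$ has a stabilizer, this does not change the image up to isomorphism.

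(2) If $r=0$, then $\F$ is fully faithful by Proposition \ref{precov}. Let $r>0$. For $p>0$, the complex $\vartheta^pY$ lies in positive degrees and $X$ lies in non-positive degrees, by \eqref{window}. So $\Hom(X,\vartheta^pY)=0$ by Lemma \ref{her}, and likewise $\Hom(Y,\vartheta^pX)=0$. By Proposition \ref{precov}, an isomorphism $\F X\to\F Y$ and its inverse therefore come from families $u_p:X\to\vartheta^pY$ and $v_p:Y\to\vartheta^pX$ indexed by $p\le0$. By \eqref{comp}, indices add under composition, so the two composites have components $v_0u_0$ and $u_0v_0$ in index $0$. Since $\Phi$ is injective, we get $v_0u_0=1_X$ and $u_0v_0=1_Y$.
\end{proof}

We arrive at Theorems 4.10 and 4.11 of \cite{BL}.

\begin{Theo}[Bautista--Liu]\label{main}
Let $\La=kQ/(kQ^+)^2$, where $Q$ is a connected locally finite quiver of grading period $r$, and let $\pi:\tQ\to Q$ be a minimal gradable covering. Let $(\cH,\cA)$ be either $({\rm Rep}^-(\Qop),{\rm Mod}^b\La)$ or $({\rm rep}^-(\Qop),{\rm mod}^b\La)$.
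\begin{enumerate}[$(1)$]
\item The derived Koszul push-down $\F:D^b(\cH)\to D^b(\cA)$ is a Galois covering with respect to the shifted translation group $\G$.
\item As $M$ runs over the isomorphism classes of indecomposable objects of $\cH$ and $s$ runs over $\Z_r$, the objects $\F(M)[s]$ represent each isomorphism class of indecomposable objects of $D^b(\cA)$ exactly once.
\item Every object of $D^b(\cA)$ is isomorphic to $\bigoplus_{s\in\Z_r}\F(M_s)[s]$ for some $M_s\in\cH$, almost all zero, and the $M_s$ are unique up to isomorphism.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{dense} and Lemma \ref{red}, the functor $\F$ induces a bijection from the isomorphism classes of reduced complexes to those of all objects of $D^b(\cA)$. A reduced complex $X=\bigoplus_sM_s[s]$ has $H^{-s}(X)=M_s$, so this is Statement (3).

The bijection respects direct sums and zero objects. Hence, for $X$ reduced, $\F X$ is indecomposable if and only if $X$ is neither zero nor isomorphic to a direct sum of two non-zero reduced complexes. This means that $X=M[s]$ with $M$ indecomposable, which proves Statement (2).

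We saw in Section 1 that the action of $\G$ is free and locally bounded. By Propositions \ref{precov} and \ref{dense}, $\F$ is a precovering satisfying (G1). Condition (G2) follows from Lemma \ref{red}(1) and Statement (2). Finally, let $X,Y$ be indecomposable with $\F X\cong\F Y$. By Lemma \ref{red}(1), there are $g,h\in\G$ such that $gX$ and $hY$ are isomorphic to reduced complexes. Then $gX\cong hY$ by Lemma \ref{red}(2). This gives (G3), and hence Statement (1).
\end{proof}

To finish, we recover two results which were steps of the original proof; see \cite[(3.9), (4.5)]{BL}. A complex is {\it perfect} if it is isomorphic in $D^b({\rm mod}^b\La)$ to a bounded complex of finite dimensional projective modules.

\begin{Cor}
Keep the notation of Theorem {\rm\ref{main}}.
\begin{enumerate}[$(1)$]
\item If $Q$ is gradable, then $\tQ\cong Q$ and $\F$ is a triangle-equivalence.
\item For $M\in{\rm rep}^-(\Qop)$, the complex $\F(M)$ is perfect if and only if $M$ is finite dimensional.
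\end{enumerate}
\end{Cor}

\begin{proof}
If $r=0$, then $\pi$ is an isomorphism by (Q1) and (Q2), and $\G$ is trivial. This gives Statement (1).

If $M$ is finite dimensional, then $\F(M)$ is perfect by construction. Conversely, if $\F(M)$ is perfect, then $\Hom(\F(M),S_a[n])$ vanishes for all but finitely many pairs $(a,n)$. For $x=(a,n)\in\tQ_0$, this space is the dual of $M(x)$ by \eqref{down}. So $M$ has finite support, and hence finite dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL1} {\sc R. Bautista and S. Liu}, ``Covering theory for linear categories with application to derived categories'', J. Algebra 406 (2014) 173--225.

\bibitem{BL} {\sc R. Bautista and S. Liu}, ``The bounded derived categories of an algebra with radical squared zero'', J. Algebra 482 (2017) 303--345. Numbering refers to arXiv:1610.06115.

\bibitem{BLP} {\sc R. Bautista, S. Liu and C. Paquette}, ``Representation theory of strongly locally finite quivers'', Proc. London Math. Soc. 106 (2013) 97--162.

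\bibitem{Be} {\sc A. Beilinson}, ``Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra'', Funct. Anal. Appl. 12 (1978) 214--216.

\bibitem{BGS} {\sc A. Beilinson, V. Ginzburg and W. Soergel}, ``Koszul duality patterns in representation theory'', J. Amer. Math. Soc. 9 (1996) 473--527.

\bibitem{BD} {\sc V. Bekkert and Yu. Drozd}, ``Derived categories for algebras with radical square zero'', Contemp. Math. 483 (2009) 55--62; arXiv:0812.4818.

\bibitem{Bo} {\sc A. M. Bouhada}, ``A non-graded Koszul duality and its applications'', arXiv:2604.16805.

\bibitem{BHL} {\sc A. Bouhada, M. Huang and S. Liu}, ``Koszul duality for non-graded derived categories'', arXiv:1908.06153.

\bibitem{GR} {\sc P. Gabriel and A. V. Roiter}, ``Representations of finite-dimensional algebras'', Encyclopaedia Math. Sci. 73 (Springer, Berlin, 1992).

\bibitem{Ha} {\sc D. Happel}, ``Triangulated categories in the representation theory of finite dimensional algebras'', London Math. Soc. Lecture Note Ser. 119 (Cambridge University Press, 1988).

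\bibitem{KY} {\sc M. Kalck and D. Yang}, ``Derived categories of graded gentle one-cycle algebras'', arXiv:1611.01903.

\bibitem{Ke} {\sc B. Keller}, ``Deriving DG categories'', Ann. Sci. \'Ecole Norm. Sup. 27 (1994) 63--102.

\bibitem{Ro} {\sc R. Rouquier}, ``Dimensions of triangulated categories'', J. K-Theory 1 (2008) 193--256.

\bibitem{We} {\sc C. A. Weibel}, ``An introduction to homological algebra'', Cambridge Stud. Adv. Math. 38 (Cambridge University Press, 1994).

\bibitem{Ya} {\sc D. Yang}, ``The derived category of an algebra with radical square zero'', Comm. Algebra 46 (2018) 727--739. Numbering refers to arXiv:1612.05750.

\end{thebibliography}

\end{document}
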